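\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\probed}{\mathsf{Probed}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Sur}{\mathsf{Sur}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\widehat{\alpha}}

\title{The Price of Information without Frugal Algorithms}
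\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a city that must hire enough contractors to meet a list of requirements. It has only stochastic information about what each contractor charges, and obtaining a firm quote has a price. The goal is to minimize the cost of the contracts plus the prices of the quotes. Singla (SODA 2018) reduced such problems to their counterparts without prices, provided that the counterpart has a \emph{frugal}, or greedy-like, approximation algorithm. Is this condition on the algorithm needed? We give two general answers.

First, the condition can be dropped for every class of covering problems that is closed under adding requirements and under bundling elements. Assuming that 3SAT needs circuits of size $2^{s^{\Omega(1)}}$, such a class has a polylogarithmic approximation with prices if and only if it has one without prices. The ratio is at worst about squared, and it is nearly preserved when each single requirement is easy. The reason is a hardness theorem that does not involve prices: in a closed class, every failure of independent randomized rounding gives a matching hardness of approximation.

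Second, for an arbitrary covering constraint, and with no complexity assumption, we show that the shortest path problem is the only obstacle. If bundling cannot produce more than $k$ parallel two-edge paths, then some strategy is within a factor $(k+2)^{O(\log\log n)}$ of Singla's lower bound. If it can produce $k$ such paths, then every strategy may lose a factor $\widetilde\Omega(\sqrt k)$. The exponent $\log\log n$ cannot be improved.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose we need to hire a contractor. We can guess what each candidate will charge, but a firm quote requires a site visit, for which we pay. We want to minimize the charge that we accept plus the money spent on visits. This is the minimization form of Weitzman's ``Pandora's box'' problem, and it has an optimal index strategy~\cite{Wei79}.

Now suppose we need a whole team of contractors, who together must satisfy some combinatorial requirements. Singla~\cite{Sin18} calls this setting the \emph{price-of-information} (PoI) world, and calls the setting where all charges are known the \emph{Free-Info} world. He proved that a Free-Info $\alpha$-approximation gives a PoI $\alpha$-approximation if the algorithm is \emph{frugal}. Such an algorithm makes irrevocable choices in order of a priority, which may depend on an element's own cost and on the elements already chosen.

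Frugality is a property of an algorithm, and it excludes most algorithms that solve a linear program, search locally, or delete elements at the end. We would like to know which \emph{problems} can be reduced from one world to the other. Does approximability alone suffice? When the reduction fails, what is responsible? In this work we answer both questions for minimization, up to polylogarithmic and quasi-polylogarithmic factors, respectively.

\subsection{Disutility-Minimization for Closed Classes}\label{sec:introClosed}

Let $V$ be a set of $n$ elements. A \emph{penalty function} is a map $h:2^V\to\mathbb{Q}_{\ge0}\cup\{\infty\}$ with $h(I)\ge h(I')$ whenever $I\subseteq I'$. For element costs $\X$, we write
\[ \cost(I,\X)=\sum_{i\in I}X_i+h(I) \qquad\text{and}\qquad \opt(\X)=\min_{I\subseteq V}\cost(I,\X). \]
A covering (upward-closed) constraint $\F$ is the special case where $h$ is $0$ on $\F$ and $\infty$ elsewhere. The Free-Info problem is to minimize $\cost(I,\X)$ for a given $\X\ge0$.

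\medskip
\noindent\textbf{Disutility-Minimization} ~ We are given a penalty function $h=h_1+\dots+h_m$, as a list of \emph{terms}, with $h(V)<\infty$. Element $i$ has a price $\pi_i\ge0$ and a random cost $X_i\ge0$. The costs are independent, and their distributions are listed explicitly with rational numbers. Probing $i$ costs $\pi_i$ and reveals $X_i$. A strategy adaptively probes a set $\probed$ and then selects $I\subseteq\probed$. It wants to minimize its expected \emph{disutility},
\[ \E\Big[\cost(I,\X)+\sum_{i\in\probed}\pi_i\Big]. \]

We denote the length of the input by $N$. All our guarantees are relative to Singla's \emph{surrogate bound} $\Sur$, a Free-Info quantity that is at most the optimal disutility (see Section~\ref{sec:bound}).

A \emph{class} $\C$ is a family of descriptions of penalty functions, from which their values can be computed in polynomial time. Each description lists its ground set. We consider classes that allow two basic modeling steps.

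\begin{defn}[Closed class]\label{defn:closed}
A class $\C$ is \emph{closed} if the following functions belong to $\C$ and their descriptions can be computed in polynomial time.
\begin{itemize}
\item \emph{Sums}: $\sum_j\lambda_jh_j$, for $h_j\in\C$ on a common ground set and rationals $\lambda_j>0$.
\item \emph{Bundlings}: $h'(L)=h\big(\bigcup_{u\in L}S_u\big)$ for $L\subseteq V'$, where $h\in\C$ has ground set $V$ and each new element $u\in V'$ stands for a set $S_u\subseteq V$.
\end{itemize}
\end{defn}

Set cover, non-metric facility location, and submodular cover are closed. More generally, \emph{any} family of efficiently computable requirements generates a closed class. The requirements may involve any number of elements, and they need not be linear or submodular.

We use the following assumption, which is weaker than the non-uniform Exponential Time Hypothesis taken at all large input lengths.

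\begin{assumption}\label{assum:sat}
There is $\eta>0$ such that, for all large $s$, every circuit deciding 3SAT on formulas with $s$ clauses has size at least $2^{s^\eta}$.
\end{assumption}

Approximation ratios $\alpha(N)$ are non-decreasing and efficiently computable. We write $\ha(N)=\alpha(N^{c\log\log N})$, where the constant $c$ depends on $\C$ and $\eta$. If $\alpha=\log^aN$ then $\ha=O((\log N\log\log N)^a)$. Our main result holds for every closed class.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{assum:sat} holds. Let $\C$ be a closed class with a deterministic polynomial-time $\alpha$-approximation algorithm in the Free-Info world. Then disutility-minimization with terms from $\C$ has the following randomized polynomial-time strategies.
\begin{itemize}
\item In general, we get expected disutility $O(\ha^2)\cdot\Sur$.
\item If the Free-Info problem of each single term has a deterministic polynomial-time $\beta$-approximation, we get expected disutility $O(\beta\,\ha)\cdot\Sur$.
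\end{itemize}
\end{theorem}

The Free-Info problem is the special case with zero prices and deterministic costs. Thus a closed class has a polylogarithmic approximation in both worlds or in neither.\footnote{Randomized Free-Info algorithms are covered too. After amplification, a single random string works for all inputs of the relevant length, except with probability $2^{-\poly(N)}$ for a polynomial of our choice.} When $\beta=O(1)$, the two ratios differ only by the change from $\alpha$ to $O(\ha)$.

Theorem~\ref{thm:main} rests on a fact about the Free-Info world alone. For a vector $y\ge0$, let $R(y)$ be the random set that contains each $i$ independently with probability $\min\{1,y_i\}$.

\begin{theorem}\label{thm:rounding}
Under the hypotheses of Theorem~\ref{thm:main}, there is an efficiently computable integer $\rho=\rho(N)\le 2N$ with $\rho=O(\ha(N))$ and the following property. Let $h\in\C$ and a rational $\Lambda>0$ have descriptions of length at most $N$. For every random set $I$, with marginals $x_i=\Pr[i\in I]$,
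\begin{equation}\label{eq:round}
\E\big[\min\{h(R(\rho x)),\Lambda\}\big]\ \le\ \rho\,\E[h(I)]+\Lambda/N^2 .
\end{equation}
\end{theorem}

For a covering constraint, this says that $R(\rho x)$ is feasible with high probability whenever $x$ is a convex combination of feasible sets. So whatever method the given algorithm uses, its existence forces independent rounding to do about as well.

\subsection{Arbitrary Covering Constraints}\label{sec:introGeneral}

Some restriction on the problem is needed in Theorem~\ref{thm:main}. Shortest path is easy in the Free-Info world. Yet on $k$ parallel two-edge paths, every strategy can be a factor $\widetilde\Omega(\sqrt k)$ away from $\Sur$. Singla singled out shortest path as a problem that his reduction does not reach. We show that \emph{every} covering constraint with a large gap to $\Sur$ contains this example.

\begin{defn}[Pair dimension]\label{defn:theta}
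The \emph{pair dimension} $\theta(\F)$ of a covering constraint $\F$ is the largest $k$ for which there are sets $A_1,B_1,\dots,A_k,B_k\subseteq V$ such that $A_j\cup B_j\in\F$ for every $j$, while no union of one set from each pair lies in $\F$. It is $0$ if there is no such $k\ge1$.
\end{defn}

If we treat these $2k$ sets as bundles, then a collection of bundles is feasible exactly when it contains a complete pair. This is the constraint of $k$ parallel two-edge paths. Note that bundling never increases $\theta$.

\begin{theorem}\label{thm:theta}
Let $\F$ be any covering constraint, and let $\theta=\theta(\F)$.
\begin{itemize}
\item[(a)] Every instance with $n\ge4$ elements whose constraint is $\F$, or a bundling of $\F$, has a strategy with expected disutility at most $(\theta+2)^{O(\log\log n)}\cdot\Sur$.
\item[(b)] For every $2\le k\le\theta$, there is an instance with $2k$ elements whose constraint is a bundling of $\F$, and on which every strategy has expected disutility $\Omega(\sqrt{k/\log k})\cdot\Sur$.
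\item[(c)] The exponent in (a) is optimal up to a constant factor.
\end{itemize}
\end{theorem}

Thus, for a family of constraints closed under bundling, the gap to $\Sur$ is at most $2^{\poly(\log\log n)}$ if and only if the pair dimension is. Part (a) applies to constraints that are far from having a frugal algorithm. Section~\ref{sec:egFrugal} gives one with $\theta=O(\log n)$ on which every frugal algorithm loses a factor $\Omega(n^{1/3})$.

\medskip
\noindent\textbf{\emph{Remark:}} Theorem~\ref{thm:theta} is unconditional, but we do not claim that its strategy is efficient. Theorem~\ref{thm:main} is efficient, and it cannot hold without a complexity assumption. Indeed, if $P=NP$ then the closed class generated by path constraints has $\alpha=1$, while its gap to $\Sur$ is polynomial.

\subsection{Our Techniques}

How can we use a Free-Info algorithm whose steps we cannot imitate? We run it on sampled costs, and record how often it uses each element. If an element is used on a large share of the occasions when it is cheap, we can afford to probe it. Once all such elements have been probed, we can obtain each remaining element with several times its recorded frequency. What we lose is the \emph{correlation} between elements. Our problem is therefore to assemble a solution from pieces of many unrelated solutions.

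For Theorem~\ref{thm:main} the pieces are single elements, and we need independent rounding to succeed. Suppose it fails for some distribution over solutions. Then pieces of one solution fit together, while pieces of independent solutions do not. This is exactly what a reduction from Label Cover needs from a gadget that tests whether labels agree. Closure lets us build the reduction inside $\C$, so the approximation algorithm would decide 3SAT.

For Theorem~\ref{thm:theta} single elements are not enough, and we use larger pieces. We show that for \emph{every} constraint, a strategy can find a random set that contains each element of some solution with probability $1/\poly(\log n)$. When $\theta$ is small, the Sauer--Shelah lemma shows that $O(\theta+1)$ random halves of solutions contain a whole solution. Applying this $O(\log\log n)$ times takes us from halves down to the pieces that we can find.

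Our results give no approximation guarantee for shortest path itself. We also leave open whether every approximable closed class has a good frugal algorithm. Our strategies use the distributions of the costs, so they do not provide one.

\subsection{Related Work}\label{sec:related}

The closest work is that of Singla~\cite{Sin18}, whose lower bound builds on Kleinberg et al.~\cite{KWW16}. His reduction was extended to Markov chains by Gupta et al.~\cite{GJSS19}, to optional inspection by Scully and Doval~\cite{SD24}, and to general decision processes by Chawla et al.~\cite{CCHS26}. These papers enrich the way in which an element is inspected, and their general reductions keep the frugality requirement. Chawla et al.\ also study shortest path on disjoint paths, by treating each path as one alternative. For \emph{maximization}, Gamlath et al.~\cite{GKS19} beat the greedy ratio for bipartite matching, and Bowers et al.~\cite{BLW25} use prophet inequalities in place of frugal algorithms. Solving sampled instances to guide decisions is a standard idea; see, e.g.,~\cite{GPRS04,KMPS26}.

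Our hardness reduction follows the set cover reductions of Lund and Yannakakis~\cite{LY94} and Feige~\cite{Fei98}. In particular, the test with many provers of which no two agree is Feige's. We replace his partition systems by an arbitrary failure of rounding. Barman et al.~\cite{BFF21} generalized the same gadget to concave coverage maximization. Assuming the Unique Games Conjecture, Raghavendra~\cite{Rag08} and Kumar et al.~\cite{KMTV11} turn integrality gaps into hardness for constraints of bounded arity; the latter treat monotone covering constraints. In Theorem~\ref{thm:rounding} the arity is unbounded.

The example behind Theorem~\ref{thm:theta}(b) is of a known type. Allen et al.~\cite{AHKU17} use read-once DNF formulas to separate the cost of evaluation from the cost of a certificate. The example for part (c) adapts the disjoint groups of Babaioff et al.~\cite{BIK07}. In part (a), the union bound over all small sets that might have been chosen is an idea from Rubinstein's prophet inequality for downward-closed constraints~\cite{Rub16}; see~\cite{Zha26} for the tight bounds in that setting.

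\paragraph{Organization}
Section~\ref{sec:bound} recalls the surrogate bound. Section~\ref{sec:strategy} gives the part of the strategy that our two results share. We prove Theorems~\ref{thm:main} and~\ref{thm:rounding} in Section~\ref{sec:closed}, and Theorem~\ref{thm:theta}(a) in Section~\ref{sec:general}. Parts (b) and (c) are proved in Appendix~\ref{sec:examples}. Throughout, $\log$ has base $2$.

\section{Bounding the Optimal Strategy}\label{sec:bound}

We recall Singla's lower bound and note two properties of it.

\begin{defn}[Grade and surrogate~\cite{Sin18}]
The \emph{grade} $\tau_i$ is the least $\tau\ge0$ with $\E[(\tau-X_i)^+]=\pi_i$. The \emph{surrogate} cost is $Y_i=\max\{X_i,\tau_i\}$. We call a possible value of $\Y=(Y_i)_{i\in V}$ a \emph{scenario}, and we let $\Sur=\E[\opt(\Y)]$.
\end{defn}

\begin{lemma}[{\cite[Lemma 2.4]{Sin18}}]
Every strategy has expected disutility at least $\Sur$.
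\end{lemma}

Let $F_i(y)=\Pr[X_i\le y]$. Note that $F_i(Y_i)>0$ in every scenario.

\begin{observation}\label{obs:grade}
For every $y\ge\tau_i$ we have $\pi_i+\E[X_i\one_{X_i\le y}]\le yF_i(y)$. Also, $\Pr[F_i(Y_i)<a]\le a$ for every $a>0$.
\end{observation}
\begin{proof}
The first claim restates $\pi_i\le\E[(y-X_i)^+]$. The second follows from $F_i(Y_i)\ge F_i(X_i)$ and $\Pr[F_i(X_i)<a]\le a$.
\end{proof}

If $\Sur=0$, then $\opt$ vanishes on the coordinate-wise largest scenario. In that case the elements with $Y_i\equiv0$ form a set with zero price, cost, and penalty, and we select it. From now on we assume $\Sur>0$. The probabilities of scenarios and the values $\opt(\Y)$ have $\poly(N)$ bits, so we can fix a number $C_0=2^{-\poly(N)}$ with $C_0\le\Sur$.

\section{Designing an Adaptive Strategy from Sampled Solutions}\label{sec:strategy}

In this section we reduce disutility-minimization to the case where the budget is known and no unprobed element is in high demand. We access the Free-Info world through the following object.

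\begin{defn}[Plan]
A \emph{plan} assigns to every scenario $\Y$ a vector $x(\Y)\in[0,1]^V$ and a number $v(\Y)\ge\sum_ix_i(\Y)Y_i$.
\end{defn}

Think of $x(\Y)$ as a fractional solution and of $v(\Y)$ as its cost. The strategy works in phases, with budgets $C=C_0,2C_0,4C_0,\dots$. The \emph{history} $\mathcal H$ consists of all costs seen and all random choices made so far. Given $\mathcal H$, the unprobed costs are independent and have their original distributions.

In a phase with budget $C$, a scenario $\Y$ is \emph{good} if $v(\Y)\le C$ and $F_i(Y_i)\ge1/(100n)$ for every $i$ that was unprobed when the phase began. The \emph{load} of an unprobed element is
\[ \ell_i=\E\Big[\one_{\Y\text{ good}}\cdot\frac{x_i(\Y)}{F_i(Y_i)}\ \Big|\ \mathcal H\Big]. \]
Roughly, this is the probability with which we must probe $i$ to obtain it as often, and as cheaply, as the plan does.

\begin{algorithm}[h]
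\caption{One phase, with budget $C$ and parameter $K\ge4$}\label{alg:phase}
\begin{algorithmic}[1]
\State If $C\ge\sum_i(\pi_i+\max X_i)+h(V)$, probe everything, select $V$, and stop.
\State Draw $q$ fresh scenarios conditioned on $\mathcal H$. Compute the empirical estimates $\widehat\ell_i$ of all loads, and the empirical estimate of $\Pr[\Y\text{ good}\mid\mathcal H]$.\label{step:sample}
\State If some unprobed $i$ has $\widehat\ell_i>1/K$, probe it and go to Step~\ref{step:sample}.\label{step:heavy}
\State Call the finisher. If it selects a set, stop. Otherwise start a phase with budget $2C$.\label{step:finish}
\end{algorithmic}
\end{algorithm}

A phase makes at most $(n+1)^2$ estimates, each an average of numbers in $[0,100n]$. By Hoeffding's inequality, we can take $q=\poly(n,K)$ so that, with probability at least $1-1/(100n)$, all of them have error at most $1/(2K)$. We call the history at Step~\ref{step:finish} \emph{ready} if this has happened and $\Pr[\Y\text{ good}\mid\mathcal H]\ge3/4$.

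\begin{defn}[Finisher]
A \emph{$K$-finisher} is a procedure for Step~\ref{step:finish} that may probe elements, and then either selects a set of probed elements or gives up. It must satisfy two conditions.
\begin{itemize}
\item For every history, the prices it pays plus the cost of the selected set, if any, are $O(KC)$ in expectation.
\item For every ready history, it selects a set with probability at least $0.9$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:phases}
Given a plan and a $K$-finisher, the strategy has expected disutility $O(K)\cdot(\Sur+\E[v(\Y)])$. It takes $\poly(N,K)$ steps, counting each call to the plan or the finisher as one step.
\end{lemma}

The proof uses the following claim.

\begin{claim}\label{claim:heavy}
Given any history at the start of a phase, the expected price paid in Step~\ref{step:heavy} during that phase is at most $3KC$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:phases}]
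There are $\poly(N)$ phases, which gives the running time. Let $u_j$ be the probability that the phase with budget $C_j=2^jC_0$ starts. By Claim~\ref{claim:heavy} and the definition of a finisher, the expected disutility is $O(K)\sum_jC_ju_j$.

Fix a phase $j$ other than the last. By Observation~\ref{obs:grade}, the probability that it starts and the true scenario is not good is at most $\Pr[v(\Y)>C_j]+u_j/100$. By Markov's inequality, the probability that it reaches Step~\ref{step:finish} with $\Pr[\Y\text{ good}\mid\mathcal H]<3/4$ is at most four times this. The phase can also fail because an estimate is inaccurate, or because the finisher gives up on a ready history. Hence
\[ u_{j+1}\ \le\ 4\Pr[v(\Y)>C_j]+(0.04+0.01+0.1)\,u_j . \]
Multiply by $C_{j+1}=2C_j$ and sum over $j$. Since $\sum_jC_j\one_{v>C_j}\le2v$, we get
\[ \sum_jC_ju_j\ \le\ C_0+16\,\E[v(\Y)]+0.3\sum_jC_ju_j . \]
The lemma follows because $C_0\le\Sur$.
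\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:heavy}]
By Observation~\ref{obs:grade}, $\pi_i\le Y_iF_i(Y_i)$ in every scenario. Writing $W_i=\one_{\Y\text{ good}}\,x_i(\Y)Y_i$, this gives
\[ \pi_i\ell_i\le\E[W_i\mid\mathcal H]\qquad\text{and}\qquad\pi_i\widehat\ell_i\le C. \]
By the second inequality, every probe in Step~\ref{step:heavy} has price at most $KC$. A probe made when $\ell_i<1/(2K)$ requires an inaccurate estimate. So such probes contribute at most $nKC/(100n)$ in expectation.

Let $\mathcal E_{i,t}$ be the event that $i$ is probed in the $t$th execution of Step~\ref{step:heavy}, and that $\ell_i\ge1/(2K)$ at that time. This event is determined by the history just before the probe. The first inequality therefore gives $\pi_i\Pr[\mathcal E_{i,t}]\le2K\,\E[W_i\one_{\mathcal E_{i,t}}]$. For fixed $i$ these events are disjoint, and $\sum_iW_i\le C$. So the remaining probes contribute at most $2KC$.
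\end{proof}

\section{Disutility-Minimization for Closed Classes}\label{sec:closed}

We first deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:rounding}, and then prove Theorem~\ref{thm:rounding}.

\subsection{Using Independent Rounding to Design a Finisher}

Our plan comes from a linear program that treats each term separately.

\begin{lemma}\label{lem:lp}
Suppose the Free-Info problem of each term has a $\beta$-approximation. Given a scenario $\Y$, we can find in polynomial time a vector $x\in[0,1]^V$ and distributions of random sets $I_1,\dots,I_m$ such that $\Pr[i\in I_j]\le x_i$ for all $i,j$, and
\[ v:=\sum_ix_iY_i+\sum_j\E[h_j(I_j)]\ \le\ 2\beta\cdot\opt(\Y). \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lp} calls the single-term algorithm only on inputs of polynomial length, so we can always take $\beta=\alpha(\poly(N))\le\ha$. It therefore suffices to prove the second bound. We use $x(\Y)$ and $v(\Y)$ from Lemma~\ref{lem:lp} as the plan, so $\E[v(\Y)]\le2\beta\cdot\Sur$.

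Let $\rho=\rho(N')$ be given by Theorem~\ref{thm:rounding}. Here $N'=\poly(N)$ is at least $20N$, and is large enough that the number $\Lambda=20\rho C$ has length at most $N'$ in every phase. After adjusting the constant $c$, we have $\rho=O(\ha(N))$. Let $K=4\rho$. By Lemma~\ref{lem:phases}, it remains to give an efficient $K$-finisher.

Let $\G$ be the list of good scenarios among the last $q$ samples. If $|\G|<q/2$, we give up. This does not happen for a ready history, since then $|\G|/q\ge3/4-1/8$. Otherwise let $\bar x$ be the average of $x(\Y)$ over $\G$. We build a set $S$ by treating the elements independently.
\begin{itemize}
\item If $i$ has already been probed, add it to $S$ with probability $\min\{1,\rho\bar x_i\}$.
\item Otherwise choose at most one scenario from $\G$, where $\Y$ is chosen with probability $\rho x_i(\Y)/(|\G|F_i(Y_i))$. If $\Y$ is chosen, probe $i$, and add it to $S$ if $X_i\le Y_i$.
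\end{itemize}
In the second case the probabilities sum to $\rho q\widehat\ell_i/|\G|\le2\rho/K<1$, and $i$ joins $S$ with probability exactly $\rho\bar x_i$. Thus $S$ is distributed as $R(\rho\bar x)$.

The expected price and cost spent on $i$ together are at most $\frac{\rho}{|\G|}\sum_{\Y\in\G}x_i(\Y)Y_i$. In the first case this holds because $X_i\le Y_i$ in every sample, and in the second case it follows from Observation~\ref{obs:grade}. The total over all $i$ is at most $\rho C$.

Next we bound the penalty. For each $j$, average the distributions of $I_j$ over $\G$. This gives a random set with marginals at most $\bar x$ and some expected penalty $H_j$, where $\sum_jH_j\le C$. Since each $h_j$ is non-increasing, Eq.~\eqref{eq:round} gives
\[ \E[\min\{h(S),\Lambda\}]\ \le\ \sum_j\E[\min\{h_j(S),\Lambda\}]\ \le\ \rho C+\frac{m\Lambda}{N'^2}\ \le\ \frac{\Lambda}{10}. \]
So $h(S)<\Lambda$ with probability at least $0.9$. We select $S$ in this case and give up otherwise. The total expected spending is at most $21\rho C$.
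\end{proof}

The missing lemma is an application of the ellipsoid method with approximate separation, as in~\cite{CV02,JMS03}.

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
If the set $\{i:Y_i=0\}$ has penalty zero, we use it for every $I_j$. Otherwise $\opt(\Y)\ge T_0$ for a known $T_0=2^{-\poly(N)}$. Minimizing $v$ over $x\ge0$ and the $m$ distributions is a linear program. Its dual is
\[ \max\sum_jz_j\quad\text{s.t.}\quad z_j\le h_j(I)+\sum_{i\in I}w_{ji}\ \ \forall j,I,\qquad\sum_jw_{ji}\le Y_i\ \ \forall i,\qquad w\ge0, \]
where $I$ ranges over the sets with $h_j(I)<\infty$.

For $T=T_0,2T_0,\dots$, run the ellipsoid method on the dual constraints together with $\sum_jz_j\ge T$. Given a point that satisfies the explicit constraints, run the approximation algorithm on each $h_j$ with costs $w_j$. If a returned set gives a violated constraint, we use it as a cut. Otherwise we accept the point. For an accepted point, $(z/\beta,w)$ is dual feasible, so $T\le\beta\cdot\opt(\Y)$.

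Hence the first $T$ for which no point is accepted is at most $2\beta\cdot\opt(\Y)$. The polynomially many cuts of that run show that the dual restricted to them has value below $T$. We solve the primal restricted to the corresponding sets, and replace each $x_i$ by $\min\{1,x_i\}$.
\end{proof}

\subsection{Hardness when Independent Rounding Fails}\label{sec:hardness}

The following lemma is the main step in Theorem~\ref{thm:rounding}. It needs no complexity assumption.

\begin{lemma}\label{lem:hardness}
Let $\C$ be closed. Suppose Eq.~\eqref{eq:round} fails for some integer $1\le\rho\le2N$, some $h\in\C$ and $\Lambda$ of length at most $N$, and some random set $I$. Then there are a number $B>0$ and $\poly(N)$ bits of advice such that the following holds for every $s\ge2$. A randomized algorithm with this advice maps, in time $s^{O(\log N)}$, each 3SAT formula with $s$ clauses to a Free-Info instance of $\C$. With probability at least $2/3$, the optimum of this instance is
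\begin{itemize}
\item at most $7B$ if the formula is satisfiable, and
\item at least $\rho B/4$ if it is not.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
First we note that Eq.~\eqref{eq:round} always holds with $\rho=2N$. In this case $R(\rho x)$ contains $P=\{i:x_i\ge1/(2N)\}$. Since $n\le N$, we have $\Pr[I\subseteq P]\ge1/2$, and so $h(P)\le2\E[h(I)]$. We use this choice for bounded $N$.

For large $N$, let $s=\lceil(\log N)^{2/\eta}\rceil$. Choose $c$ so that the instances in Lemma~\ref{lem:hardness} have length at most $N^{c\log\log N}$. Let $\rho=\min\{2N,\lfloor28\ha(N)\rfloor+1\}$.

Suppose Eq.~\eqref{eq:round} fails. Then $\rho<2N$, so $7B\ha(N)<\rho B/4$. Running the approximation algorithm and computing the cost of its output therefore decides satisfiability with probability at least $2/3$. We amplify, and hardwire the advice and a good random string~\cite{Adl78}. This gives a circuit of size $N^{O(\log\log N)}<2^{\log^2N}\le2^{s^\eta}$, contradicting Assumption~\ref{assum:sat}.
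\end{proof}

\noindent\textbf{\emph{Remark:}} Suppose we assume only that the circuit size of 3SAT eventually exceeds every quasi-polynomial. Taking $s=2^{\lceil\log^\zeta N\rceil}$ for a constant $\zeta>0$ proves the same theorems with $\ha(N)=\alpha(2^{O(\log^{1+\zeta}N)})$. Polylogarithmic ratios still remain polylogarithmic.

\medskip
To prove Lemma~\ref{lem:hardness} we reduce from Label Cover. An instance consists of a biregular bipartite graph with sides $U$ and $W$, alphabets $\Sigma_U$ and $\Sigma_W$, and a map $\phi_{uw}:\Sigma_U\to\Sigma_W$ for each edge. A labeling $\sigma$ \emph{satisfies} the edge $uw$ if $\phi_{uw}(\sigma(u))=\sigma(w)$.

\begin{lemma}[PCP theorem and parallel repetition~\cite{AS98,ALMSS98,Raz98}; see also~\cite{Fei98}]\label{lem:lc}
For $s\ge2$ and $0<\delta<1/2$, a 3SAT formula with $s$ clauses can be mapped in time $s^{O(\log(1/\delta))}$ to a Label Cover instance with the following property. If the formula is satisfiable, some labeling satisfies all edges. Otherwise every labeling satisfies at most a $\delta$ fraction of the edges.
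\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hardness}]
Let $\eps=1/N^2$, $H=\E[h(I)]$, and $f(S)=\min\{h(S)/\Lambda,1\}$. The function $f$ is non-increasing with values in $[0,1]$. By hypothesis, $\E[f(R(\rho x))]>\rho H/\Lambda+\eps$.

\medskip\noindent\emph{The advice.}
Let $B$ be the least integer multiple of $\eps\Lambda/(4\rho)$ that exceeds $H$, and let $\gamma=\rho B/\Lambda$. Then $\gamma\ge\eps/4$ and $\E[f(R(\rho x))]\ge\gamma+3\eps/4$. In particular $\gamma\le1$, so $B$ has $\poly(N)$ bits.

Draw $\poly(N)$ independent copies of $I$. Let $\mu$ be the uniform distribution on this list, and let $x'$ be its marginals. By the inequalities of Markov and Hoeffding, some list satisfies $\E_\mu[h]\le2B$ and $x'_i\le x_i+\eps/(4\rho N)$ for all $i$. We can couple $R(\rho x')$ to be a subset of $R(\rho x)$ except with probability $\eps/4$. Therefore
\begin{equation}\label{eq:witness}
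\E_\mu[h]\le2B\qquad\text{and}\qquad\E[f(R(\rho x'))]\ge\gamma+\eps/2 .
\end{equation}
The advice consists of $h$, $\rho$, $B$, and this list.

\medskip\noindent\emph{The instance.}
Apply Lemma~\ref{lem:lc} with $\delta=\eps/(8N^2D^2)$, where $D=8N^2/\eps$. The new ground set is $U\times\Sigma_U$, and each of its elements costs $B/|U|$. A random \emph{test} consists of
\begin{itemize}
\item a uniformly random vertex $w\in W$,
\item for each $i\in V$, an independent uniformly random neighbor $u_i$ of $w$, and
\item for each label $b\in\Sigma_W$, an independent set $I_b\sim\mu$.
\end{itemize}
In this test, the element $(u,a)$ stands for the bundle $\{i\in V: u_i=u\text{ and }i\in I_{\phi_{uw}(a)}\}$. For $L\subseteq U\times\Sigma_U$, let $S(L)$ be the union of its bundles.

We draw $T=64(|U||\Sigma_U|+2)/\eps$ independent tests, and let $h'(L)$ be the average of $h(S(L))$ over them. Since $\C$ is closed, $h'\in\C$. As $1/\delta=\poly(N)$, the construction takes time $s^{O(\log N)}$.

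\medskip\noindent\emph{Satisfiable formulas.}
Let $\sigma$ satisfy all edges, and let $L=\{(u,\sigma(u)):u\in U\}$. Its elements cost $B$ in total. In every test, $S(L)=I_{\sigma(w)}$. Hence $\E[h'(L)]\le2B$, and $h'(L)\le6B$ with probability at least $2/3$.

\medskip\noindent\emph{Unsatisfiable formulas.}
A set $L$ with more than $\rho|U|/2$ elements costs more than $\rho B/2$. For the other sets we use the following claim, which we prove below.

\begin{claim}\label{claim:sound}
If the formula is unsatisfiable and $|L|\le\rho|U|/2$, then a random test has $\E[f(S(L))]\ge\gamma/2$.
\end{claim}

By the Chernoff bound, the average of $f(S(L))$ over the $T$ tests is below $\gamma/4$ with probability at most $e^{-T\gamma/16}\le e^{-|U||\Sigma_U|-2}$. We take a union bound over the at most $2^{|U||\Sigma_U|}$ sets $L$. With probability at least $2/3$, all of them have $h'(L)\ge\Lambda\gamma/4=\rho B/4$.
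\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:sound}]
Let $L_u=\{a:(u,a)\in L\}$, and in a test let $P_i=\phi_{u_iw}(L_{u_i})$. Then $i\in S(L)$ exactly when $i\in I_b$ for some $b\in P_i$.

We first show that the sets $P_i$ are usually pairwise disjoint. By biregularity each $u_i$ is uniform in $U$, so $\E|L_{u_i}|\le\rho/2\le N$. Hence some $|L_{u_i}|$ exceeds $D$ with probability at most $N^2/D=\eps/8$.

For $i\ne i'$, let $p$ be the probability that $P_i\cap P_{i'}\neq\emptyset$ and that $L_{u_i}$ and $L_{u_{i'}}$ both have size at most $D$. Consider the following random labeling. Each $u\in U$ takes a uniform label from $L_u$. Each $w\in W$ independently picks a uniform neighbor $u'$ and a uniform $a'\in L_{u'}$, and takes the label $\phi_{u'w}(a')$. When a list is empty, the label is arbitrary. This labeling satisfies at least a $p/D^2$ fraction of the edges in expectation, so $p\le\delta D^2$. Summing over all pairs $i,i'$, the sets $P_i$ are pairwise disjoint except with probability $\eps/8+N^2\delta D^2=\eps/4$.

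Now define $S'$ in the same way as $S(L)$, except that each $i$ uses its own independent copy of the family $(I_b)_{b\in\Sigma_W}$. Conditioned on any $w$ and $(u_i)_{i\in V}$ for which the $P_i$ are disjoint, $S'$ and $S(L)$ have the same distribution. Hence
\[ \E[f(S(L))]\ \ge\ \E[f(S')]-\eps/4. \]

Let $d_w$ be the average of $|L_u|$ over the neighbors $u$ of $w$. Conditioned on $w$, the events $i\in S'$ are independent, and each has probability at most $d_wx'_i$. The average of $d_w$ over $W$ is at most $\rho/2$, so at least half of the vertices $w$ have $d_w\le\rho$. For these vertices, $S'$ can be coupled to be a subset of $R(\rho x')$. Eq.~\eqref{eq:witness} now gives $\E[f(S')]\ge\gamma/2+\eps/4$, which proves the claim.
\end{proof}

\section{Arbitrary Covering Constraints}\label{sec:general}

In this section we prove Theorem~\ref{thm:theta}(a). Bundling does not increase the pair dimension, so we may assume that the constraint is $\F$ itself. By adding elements that $\F$ ignores, we may also assume that $n$ exceeds a suitable constant.

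Our plan uses an optimal solution: $x(\Y)$ is its indicator vector and $v(\Y)=\opt(\Y)$. Since running time is not a concern, the finisher can check whether the history is ready, and it gives up if it is not. So we fix a ready history, and condition all probabilities on it. Let $I(\Y)$ be the planned solution if $\Y$ is good, and $\emptyset$ otherwise. Then
\begin{equation}\label{eq:ready}
\Pr[\Y\text{ good}]\ge\frac34,\qquad\sum_{i\in I(\Y)}Y_i\le C,\qquad\ell_i=\E\Big[\frac{\one_{i\in I(\Y)}}{F_i(Y_i)}\Big]\le\frac2K\ \text{ for unprobed }i.
\end{equation}
In this section, ``probed'' and ``unprobed'' refer to this history.

\subsection{Using Fragments to Design a Finisher}

We build a solution out of the following pieces.

\begin{defn}[Fragment]
A random set $Z\subseteq V$ is a \emph{$t$-fragment} if it can be coupled with a random scenario $\Y$ so that, with probability at least $2/3$, the scenario is good and $\Pr[i\in Z\mid\Y]\ge1/t$ for every $i\in I(\Y)$.
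\end{defn}

The scenario in this coupling has the right distribution, but it need not be the true one.

\begin{lemma}\label{lem:combine}
Let $b=\lceil\log(t\ln(10n))\rceil$ and $\kappa=(160(\theta+1))^b$. The union of $\kappa$ independent copies of a $t$-fragment is feasible with probability at least $0.99$.
\end{lemma}

We need many independent fragments, but each element has only one true cost. To get around this we split the cost into several parts. Let $D=\lceil\log(100n)\rceil$ and
\[ G_i(y)\ =\ 1-(1-F_i(y))^{1/D}\ \ge\ F_i(y)/D. \]
The minimum of $D$ independent samples from the distribution function $G_i$ is distributed as $X_i$.

\begin{defn}[Trial]
A \emph{trial} is a randomized procedure that may \emph{request} each unprobed element $i$ at most once, and then receives a fresh sample from $G_i$. It outputs a set $Z$ of probed or requested elements. Its \emph{charge} is the sum of the prices of the requested elements, the samples of the requested elements in $Z$, and the costs $X_i$ of the probed elements in $Z$.
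\end{defn}

The next lemma holds for every constraint $\F$.

\begin{lemma}\label{lem:find}
There is a trial that requests each unprobed $i$ with probability at most $\ell_i$, has expected charge at most $6C$, and outputs an $O(\log^4n)$-fragment.
\end{lemma}

We finish the proof of the theorem before proving these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:theta}(a)]
Take $\kappa$ from Lemma~\ref{lem:combine} with $t=O(\log^4n)$, and let $K=4\kappa=(\theta+2)^{O(\log\log n)}$. Consider $\kappa$ independent runs of the trial from Lemma~\ref{lem:find}. By Eq.~\eqref{eq:ready}, the number of requests for $i$ is binomial with mean at most $1/2$. It exceeds $D$ with probability at most $2^{-D}\le1/(100n)$.

The finisher simulates these runs. At the first request for $i$, it probes $i$ and draws $D$ samples from $G_i$ conditioned on their minimum being $X_i$. Averaged over $X_i$, these are $D$ independent samples from $G_i$. It uses them in order to answer the requests for $i$, and gives up if it needs more. At the end it selects the union of the outputs if this union is feasible, and gives up otherwise.

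Until it gives up, the simulation is exact. So it selects a set with probability at least $0.98$. Since $X_i$ is at most each of its samples, the finisher spends at most the total charge of the runs, which is at most $6\kappa C$ in expectation. Thus it is a $K$-finisher, and Lemma~\ref{lem:phases} completes the proof.
\end{proof}

\subsection{Combining Fragments}

The pair dimension enters only through the following claim.

\begin{claim}\label{claim:halve}
Let $A$ and $B$ be random sets, possibly dependent, that both have distribution $\nu$. If $\Pr[A\cup B\in\F]\ge1/2$, then the union of $160(\theta+1)$ independent samples from $\nu$ is feasible with probability at least $0.99$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:combine}]
Draw $a$ independent scenarios. For each of them, draw $r$ conditionally independent copies of $Z$ from the coupling. Let $\nu_{a,r}$ be the distribution of the union of these $ar$ sets.

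Since $2^b\ge t\ln(10n)$, a sample from $\nu_{1,2^b}$ contains $I(\Y)$ for a good $\Y$ with probability at least $\frac23\cdot0.9>\frac12$. A sample from $\nu_{a,2r}$ is the union of two sets with distribution $\nu_{a,r}$. So if it is feasible with probability at least $1/2$, then by Claim~\ref{claim:halve} a sample from $\nu_{160(\theta+1)a,\,r}$ is feasible with probability at least $0.99$. Applying this $b$ times leads from $\nu_{1,2^b}$ to $\nu_{\kappa,1}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:halve}]
Let $d=40(\theta+1)$. Draw $4d$ independent copies of $(A,B)$, and keep one set from each pair according to a fair coin. The kept sets are independent samples from $\nu$. By Hoeffding's inequality, at least $d$ pairs have a feasible union, except with probability $e^{-d/2}\le e^{-20}$.

Fix $d$ such pairs. Let $\mathcal P\subseteq\{0,1\}^d$ be the set of outcomes of their coins for which the union of the $d$ kept sets is infeasible. Subsets of infeasible sets are infeasible. So if $\mathcal P$ contained all patterns on some $\theta+1$ coordinates, those pairs would contradict Definition~\ref{defn:theta}. The Sauer--Shelah lemma~\cite{Sau72,She72} therefore gives $|\mathcal P|\le\sum_{j\le\theta}\binom dj$. Since $\theta\le d/4$, Hoeffding's inequality bounds this by $2^de^{-d/8}\le2^de^{-5}$. Finally, $e^{-20}+e^{-5}<0.01$.
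\end{proof}

\subsection{Finding a Fragment}

To prove Lemma~\ref{lem:find}, we divide the solution into parts whose elements have similar costs. The \emph{level} of $i\in I(\Y)$ is the least number of the form $2^aC/n$, for an integer $a\ge0$, that is at least $Y_i$. There are at most $\log n+2$ levels. By Eq.~\eqref{eq:ready}, the levels of the elements of $I(\Y)$ sum to at most $3C$.

A \emph{selector} with level $y$ and size $r\le n$ assigns to each scenario a set $J=J(\Y)\subseteq I(\Y)$ of unprobed elements of level $y$, such that $J=\emptyset$ or $r\le|J|<2r$. Let $\delta=1/(1400D)$.

\begin{claim}\label{claim:selector}
For every selector there is a trial that requests each unprobed $i$ with probability at most $\ell_i$ and has expected charge at most $6C$. Moreover, its output $Z$ can be coupled with $\Y$ so that the following holds. Call $i\in J(\Y)$ \emph{served} if $\Pr[i\in Z\mid\Y]\ge\delta/16$. Then the expected number of served elements is at least $\E|J|/8-n^{-2}$.
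\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
Initially, let $W(\Y)$ be the set of unprobed elements of $I(\Y)$. We proceed in rounds. In a round we define one selector for each level $y$ and each power of two $r\le n$. It equals the level-$y$ part of $W(\Y)$ if that part has size in $[r,2r)$, and is empty otherwise. These selectors partition $W(\Y)$. We apply Claim~\ref{claim:selector} to each of them, and delete the served elements from $W(\Y)$.

A round reduces $\E|W|$ to at most $\frac78\E|W|+(\log n+2)^2/n^2$. So after $O(\log n)$ rounds, $\E|W|\le1/12$. With probability at least $\frac34-\frac1{12}=\frac23$, the scenario is then good and every unprobed element of $I(\Y)$ has been served by one of our $O(\log^3n)$ trials.

We add one more trial, which samples a scenario $\Y$ and outputs the probed elements of $I(\Y)$. It makes no requests, and its charge is at most $C$. The final trial runs a uniformly random trial from this collection. Its output is a $t$-fragment for $t=O(\log^3n)\cdot16/\delta=O(\log^4n)$.
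\end{proof}

For the claim, we would like to reveal each element of $J$ with probability $\delta$, and to imitate this process with real samples. The imitation breaks down if the revealed elements point to an element that is rarely cheap. We skip such elements, and show that they are few.

\begin{proof}[Proof of Claim~\ref{claim:selector}]
Let $p_i=F_i(y)$. The set $\Omega$ of unprobed elements with $Y_i\le y$ contains $J$. It contains each unprobed $i$ independently, with probability at most $p_i$.

\medskip\noindent\emph{The coupling.}
Draw $\Y$, start with $Z=\emptyset$, and go through the unprobed elements in a fixed order. On reaching $i$, let $z_i$ be the probability that $i\in J$, conditioned only on the current set $Z$. This is well defined by induction along the order. Call $i$ \emph{safe} if $z_i\le1400p_i$. If $i$ is safe and $i\in J$, add it to $Z$ with probability $\delta$. Thus, given the current set $Z$, a safe element is added with probability $\delta z_i$. Note that $\E[z_i]=\Pr[i\in J]$.

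\medskip\noindent\emph{The trial.}
The trial goes through the elements in the same order, and computes $z_i$ from its own current set $Z$. If $i$ is safe and $z_i>0$, it requests $i$ with probability
\[ \frac{\delta z_i}{G_i(y)}\ \le\ \frac{\delta Dz_i}{p_i}\ \le\ 1, \]
and adds $i$ to $Z$ if the sample is at most $y$. Again $i$ is added with probability $\delta z_i$, so the output has the same distribution as in the coupling.

The trial requests $i$ with probability at most $\Pr[i\in J]/p_i$. This is at most $\ell_i$, because $F_i(Y_i)\le p_i$ whenever $i\in J$. If $\Pr[i\in J]>0$ then $y\ge\tau_i$, so $\pi_i\le yp_i$ by Observation~\ref{obs:grade}. Hence the expected price is at most $y\,\E|J|\le3C$. The samples of the elements of $Z$ contribute at most $y\,\E|Z|\le3C$.

\medskip\noindent\emph{Counting served elements.}
We return to the coupling. An element $i\in J(\Y)$ is served exactly when $\Pr[i\text{ is safe}\mid\Y]\ge1/16$.

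First suppose $r<3\log n$. For every $\Y$, the set $Z$ stays empty with probability at least $1-2r\delta\ge1/2$. So when the current set is empty, $z_i\le2\Pr[i\in J]\le2p_i$ and $i$ is safe. It follows that every element of $J$ is served.

Now suppose $r\ge3\log n$, and let $\omega=\Pr[J\ne\emptyset]$. The final set $Z$ determines all the numbers $z_i$, and hence the set $Q(Z)$ of unsafe elements. Call a possible final set \emph{typical} if $\sum_iz_i\le16r$ and $|Z|\le16\delta r$. We have $\E\sum_iz_i=\E|J|\le2r\omega$ and $\E|Z|\le2\delta r\omega$. By Markov's inequality, $Z$ is typical except with probability $\omega/4$.

For each fixed typical set $Z_0$, we have $\sum_{i\in Q(Z_0)}p_i\le16r/1400$. The Chernoff bound gives
\[ \Pr\big[\,|\Omega\cap Q(Z_0)|\ge r/2\,\big]\ \le\ (32e/1400)^{r/2}\ \le\ 4^{-r}. \]
There are at most $(n+1)^{16\delta r}\le2^r$ typical sets. So except with probability $2^{-r}\le n^{-3}$, all of them satisfy $|\Omega\cap Q(Z_0)|<r/2$.

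Recall that $J\subseteq\Omega$. It follows that, with probability at least $3\omega/4-n^{-3}$, the set $J$ contains at least $r/2$ safe elements. The expected number of safe elements in $J$ is therefore at least
\[ \frac{3r\omega}8-n^{-2}\ \ge\ \frac3{16}\E|J|-n^{-2}. \]
Elements that are not served contribute at most $\E|J|/16$ to this expectation. So the expected number of served elements is at least $\E|J|/8-n^{-2}$.
\end{proof}

\appendix

\section{Illustrative Examples}\label{sec:examples}

\subsection{Parallel paths are far from the surrogate bound}

We prove Theorem~\ref{thm:theta}(b). Take $k$ pairs as in Definition~\ref{defn:theta}, and use their $2k$ sets as bundles. Let $a=\lfloor\sqrt{k/\ln k}\rfloor$ and $p=1/a$. Each bundle has price $p$. It costs $0$ with probability $p$, and costs $k$ otherwise. Every grade equals $1$, so $\Sur\le2+2k(1-p^2)^k\le4$.

Consider any strategy, and let $s$ be the probability that it selects a set of cost zero. Such a set contains a pair with two zero costs. When a pair is first probed, it has this property with probability $p^2$. So the expected number of probes is at least $s/p^2$. The expected disutility is then at least $s/p+(1-s)k\ge a$.

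\subsection{Small pair dimension without a frugal algorithm}\label{sec:egFrugal}

Partition $V$ into $M$ groups $T_1,\dots,T_M$ of size $t$. For an integer $d\ge1$, let
\[ \varphi(S)=\sum_j|S\cap T_j|^d\qquad\text{and}\qquad\F_{M,t,d}=\{S:\varphi(S)\ge t^d\}. \]
A complete group is feasible.

\begin{claim}\label{claim:groups}
The pair dimension of $\F_{M,t,d}$ is at most $2^dd\ln t$.
\end{claim}
\begin{proof}
We have $(a+b)^c\le2^{d-1}(a^c+b^c)$ for $a,b\ge0$ and $1\le c\le d$. Expanding the powers in $\varphi$ shows that, for all sets $S,A,B$,
\[ \varphi(S\cup A\cup B)-\varphi(S)\ \le\ 2^{d-1}\big(\varphi(S\cup A)-\varphi(S)+\varphi(S\cup B)-\varphi(S)\big). \]
So if $A\cup B$ is feasible, adding the better of $A$ and $B$ to $S$ removes at least a $2^{-d}$ fraction of the deficit $t^d-\varphi(S)$. Do this for $k$ pairs as in Definition~\ref{defn:theta}, starting from $S=\emptyset$. The final deficit is a positive integer, so $t^de^{-k/2^d}\ge1$.
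\end{proof}

Take $d=2$ and $M=t^2$, so that $n=t^3$ and $\theta=O(\log n)$. Consider a frugal algorithm, in which raising the cost of an element does not raise its priority. Start with all costs equal to $1$. Each time the algorithm chooses an element, raise the costs of the rest of its group to $t^2$. This does not change any earlier choice. Stop doing so after $t^2-1$ choices, or as soon as an element of cost $t^2$ is chosen.

The chosen set is infeasible before this point, so the algorithm pays at least $t^2-1$. Some group still has all costs equal to $1$, so the optimum is at most $t$. The ratio is $\Omega(n^{1/3})$, whereas Theorem~\ref{thm:theta}(a) gives a strategy within a factor $(\log n)^{O(\log\log n)}$ of $\Sur$.

\subsection{The exponent $\log\log n$ is necessary}

We prove Theorem~\ref{thm:theta}(c). Consider $\F_{M,t,d}$ with $t=2^d$ and $M=d^2p^{-t}$, where $p=t^{-d-1}$. Then $\log\log n=\Theta(d)$, and Claim~\ref{claim:groups} gives $\theta+2\le2^{O(d)}$. Each element has price $p$. It costs $0$ with probability $p$, and costs $t^d$ otherwise. Every grade equals $1$. Some group has only zero costs, except with probability $e^{-d^2}\le t^{-d}$. Hence $\Sur\le2t$.

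The number $b$ of zero costs in a group satisfies $\E[b^d]\le tp+(tp)^2t^d=2tp$. A strategy can select a set of cost zero only if the sum of $b^d$ over the groups that it has touched is at least $t^d$. The decision to touch a new group is independent of the costs in that group. So if the strategy selects a set of cost zero with probability $s$, it makes at least $st^d/(2tp)$ probes in expectation. Its expected disutility is at least $st^{d-1}/2+(1-s)t^d\ge t^{d-1}/2$. The ratio to $\Sur$ is therefore at least
\[ t^{d-2}/4\ =\ 2^{\Omega(d^2)}\ \ge\ (\theta+2)^{\Omega(\log\log n)}. \]

\end{document}
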